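\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bfG}{{\mathbf G}}
\newcommand{\bfH}{{\mathbf H}}
\newcommand{\bfV}{{\mathbf V}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\begin{document}
\title{Almost algebraic actions on spaces of measures:\\ a proof by recurrence}
\author{Claude}
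\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the group of rational points of an algebraic group over a complete separable valued field.
Bader, Duchesne and L\'ecureux proved that if $G$ acts almost algebraically on a Polish space $V$, then it acts almost algebraically on the space of probability measures on $V$.
We give a short proof of their theorem in its full generality.
It consists of one recurrence statement, applied once to a product of Haar measures and once to the law of an infinite random sample.
Stabilizers and separation of orbits are handled together, with no disintegration of measures and no induction on subgroups.
\end{abstract}

\section{Introduction}

The subject of this note is the theorem of Bader, Duchesne and L\'ecureux \cite{BDL} on the action of an algebraic group on a space of probability measures.
Our contribution is a much shorter proof, which also shows that most of the theorem is a fact about arbitrary Polish groups.
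We begin with the setting and the statements, and compare with earlier arguments in \S\ref{earlier}.

\begin{setup}
Throughout, $k$ is a field of any characteristic with an absolute value for which it is complete and separable.
We fix a $k$-algebraic group $\bfG$ and give $G=\bfG(k)$ the Polish topology coming from $k$.
An \emph{algebraic subgroup} of $G$ is a subgroup of the form $\bfH(k)$, where $\bfH$ is a $k$-subgroup of $\bfG$.
\end{setup}

\begin{convention}
A \emph{Polish $G$-space} is a Polish space $X$ with a continuous action of $G$.
It is \emph{tame} if $G\backslash X$ is $T_0$, that is, if invariant open sets separate the orbits.
Products carry the diagonal action, and $\Prob(X)$ is the space of Borel probability measures with the topology of weak convergence.
The stabilizer of a point $x$ is written $G_x$.
For $\mu\in\Prob(X)$ we set
\[ F_\mu=\bigcap_{x\in\supp\mu}G_x, \]
a closed normal subgroup of $G_\mu$.
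\end{convention}

Building on work of Furstenberg \cite{Fur}, Zimmer showed that over a local field of characteristic zero the action on the measures on a homogeneous variety is tame, and that its stabilizers are algebraic up to compact extensions \cite[Chapter~3]{Zimmer}.
The following notion from \cite{BDL} records these two properties.

\begin{definition}
A closed subgroup of $G$ is \emph{almost algebraic} if it has a normal cocompact subgroup which is an algebraic subgroup of $G$.
A Polish $G$-space is \emph{almost algebraic} if it is tame and all its point stabilizers are almost algebraic.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.7]{BDL}}]\label{main}
If $V$ is an almost algebraic Polish $G$-space, then so is $\Prob(V)$.
\end{theorem}

We study a measure $\mu$ through a sequence of independent points of law $\mu$.
Almost every such sequence has the same stabilizer, namely $F_\mu$, and in this situation a recurrence argument applies (Proposition~\ref{recurrence}).
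This gives the following statement, in which algebraic groups play no role.

\begin{theorem}\label{polish}
Let $G$ be any Polish group and $V$ a Polish $G$-space such that $V^{\bbN}$ is tame.
Then $\Prob(V)$ is tame, and $G_\mu/F_\mu$ is compact for every $\mu\in\Prob(V)$.
\end{theorem}

To deduce Theorem~\ref{main} we need to understand $V^\bbN$ when $V$ is almost algebraic.
This is done by the same recurrence argument, now applied to Haar measures.

\subsection{Application: invariant measures on varieties}

The description of $G_\mu$ in Theorem~\ref{polish} also yields the following result, which is \cite[Proposition~1.9]{BDL} and extends a theorem of Shalom \cite{Shalom}.
Together with Theorem~\ref{main}, it is all that is needed from \cite[\S3]{BDL} in the application given there to amenable ergodic actions.

\begin{corollary}\label{invariant}
Let $L$ be a subgroup of $G$.
There is a $k$-subgroup $\bfH_0$ of $\bfG$, normalized by $L$, with the following properties.
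The image of $L$ in $N_G(H_0)/H_0$ is precompact, where $H_0=\bfH_0(k)$.
For every $k$-$\bfG$-variety $\bfV$, the group $\bfH_0$ fixes each point in the support of each $L$-invariant probability measure on $\bfV(k)$.
\end{corollary}

\subsection{Relation to earlier work}\label{earlier}

The only previous proof of Theorem~\ref{main} that we know is the one in \cite[\S\S2--3]{BDL}.
It reduces to homogeneous spaces by disintegration, and for this it shows that disintegration is a homeomorphism onto a space of measurable sections.
Stabilizers are then treated by one Noetherian induction and the theorem of Ulam and Weil on invariant measures on Polish groups.
Tameness is treated by a second induction, in which a measure is split into atomic and diffuse parts over the quotient by a normalizer.
None of these steps occurs below.
The outside results that we quote are all background in \cite{BDL} as well: the theorems of Effros and Prokhorov, and the local closedness of orbits of points on varieties.

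Several of our ingredients have precedents.
Passing from $\mu$ to $\mu\times\mu$ in order to shrink stabilizers is an idea of \cite{BDL}, and so is the use of Haar measure to pass from an almost algebraic group to its algebraic part.
The conclusions of Proposition~\ref{sequences} are essentially Lemmas~3.1 and~3.8 of that paper, where they are proved differently.
Proposition~\ref{recurrence} is a variant for tame actions of the tightness argument used for proper actions in \cite[Lemma~2.7]{BDL}.
Recurrence as a tool for invariant measures on varieties goes back to Dani \cite{Dani}.
Replacing a measure by an infinite independent sample is the method of Vershik's proof of Gromov's reconstruction theorem for metric measure spaces, see \cite{Vershik}.

\subsection{The structure of the paper}

In \S\ref{prelim} we state the results that we quote and put Effros' theorem in a convenient form.
The proofs of Theorems~\ref{polish} and~\ref{main} occupy \S\ref{proofs}.
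Corollary~\ref{invariant} and two remarks on the hypotheses are in \S\ref{complements}.

\section{Preliminaries}\label{prelim}

\subsection{Polish actions}

Here and in \S\ref{measures}, $G$ may be any Polish group.
For a closed subgroup $N$, the space $G/N$ is metrizable and the map $G\to G/N$ is open.
In particular, if $g_nN\to N$ then $g_n=a_n\ell_n$ with $a_n\to e$ and $\ell_n\in N$.

\begin{theorem}[Effros {\cite[Theorem~2.1]{Effros}}]\label{effros}
A Polish $G$-space $X$ is tame if and only if the orbit map $G/G_x\to Gx$ is a homeomorphism for every $x\in X$.
\end{theorem}

The next definition lets us check tameness and cocompactness in one step.

\begin{definition}
Let $x$ be a point of a Polish $G$-space.
A closed subgroup $N$ of $G_x$ \emph{controls} $x$ if, whenever $g_nx\to x$, the sequence $(g_nN)$ has a convergent subsequence in $G/N$.
\end{definition}

\begin{lemma}\label{control}
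If $N$ controls $x$, then $G_x/N$ is compact.
If every point of a Polish $G$-space $X$ is controlled by some subgroup, then $X$ is tame.
\end{lemma}

\begin{proof}
Taking $g_n\in G_x$ shows that the closed subset $G_x/N$ of $G/N$ is compact.
Now let $g_nx\to x$.
Every subsequence has a further subsequence along which $g_nN$ converges to some $gN$.
Then $gx=x$ by continuity, so $g_nG_x\to G_x$ along this subsequence, and hence along the whole sequence.
Thus the inverse of the orbit map is continuous at $x$, and by equivariance on all of $Gx$.
Theorem~\ref{effros} applies.
\end{proof}

\subsection{Spaces of measures}\label{measures}

For a Polish space $X$, the space $\Prob(X)$ is Polish.
We use three textbook facts about it, see \cite[Chapter~1]{Bil} and \cite[\S17]{Kechris}.
\begin{itemize}
\item[(M1)] (Portmanteau) We have $m_n\to m$ if and only if $\liminf m_n(O)\geq m(O)$ for every open set $O$.
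\item[(M2)] (Prokhorov) If $m_n\to m$ and $\varepsilon>0$, there is a compact set $K$ with $m_n(X\setminus K)\leq\varepsilon$ for all $n$.
\item[(M3)] Forming the product of finitely or countably many probability measures is a continuous operation, and so is pushing forward by a continuous map.
\end{itemize}
If $X$ is a Polish $G$-space, then $gm$ is the image of $\delta_g\times m$ under the action map.
So $\Prob(X)$ is a Polish $G$-space by (M3).

\subsection{Algebraic groups and varieties}

We return to $G=\bfG(k)$.
The Zariski closure of a subgroup of $G$ is a $k$-subgroup of $\bfG$ \cite[1.3 and AG.14.4]{Borel}.
The algebraic subgroups of $G$ are therefore exactly the subgroups that are closed for the topology induced on $G$ by the Zariski topology.
This topology is Noetherian, which gives:
\begin{itemize}
\item[(N)] Any intersection of algebraic subgroups of $G$ is algebraic, and equals the intersection of finitely many of them.
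\end{itemize}

A \emph{$k$-$\bfG$-variety} is a $k$-variety with an action of $\bfG$ defined over $k$.
Its $k$-points form a Polish $G$-space with algebraic stabilizers.
The proof of Theorem~\ref{main} involves only finite products of the quasi-projective varieties $\bfG/\bfH$, with $\bfH$ a $k$-subgroup \cite[6.8]{Borel}.

\begin{theorem}[Bernstein--Zelevinsky, Gabber--Gille--Moret-Bailly]\label{orbits}
For a $k$-$\bfG$-variety $\bfV$, the $G$-orbits in $\bfV(k)$ are locally closed.
In particular $\bfV(k)$ is tame.
\end{theorem}

If the absolute value is trivial, then $\bfV(k)$ is discrete.
For $\bbR$ and $\bbC$ the result is classical \cite[\S3.1]{Zimmer}, and for non-Archimedean local fields it is in the appendix of \cite{BZ}.
For any complete non-Archimedean $k$, the main theorem of \cite{GGM} says that if $\mathbf X\to\mathbf Y$ is a torsor over a $k$-variety under an algebraic $k$-group, smooth or not, then the image of $\mathbf X(k)$ is locally closed in $\mathbf Y(k)$.
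One applies this to the map from $\bfG$ onto the locally closed subvariety $\bfG v$, for $v\in\bfV(k)$.

\section{Almost algebraic actions on measures}\label{proofs}

We first prove the recurrence statement, and then apply it in \S\ref{sampling} and \S\ref{products}.
Until \S\ref{products}, $G$ is an arbitrary Polish group.

\subsection{Recurrence in tame spaces}

\begin{proposition}\label{recurrence}
Let $X$ be a tame Polish $G$-space and $m\in\Prob(X)$.
Suppose that there is a subgroup $N$ such that $G_x=N$ for $m$-almost every $x$.
Then $N$ controls $m$.
\end{proposition}

\begin{proof}
The group $N$ is closed and fixes $m$.
Let $g_nm\to m$.
We construct a compact set that has large measure for every $g_nm$ and meets each orbit in a compact set.

Let $U_1=X$, and let $U_2,U_3,\dots$ be the sets $GB$, where $B$ runs over a countable basis of $X$.
As $X$ is tame, these invariant open sets separate the orbits.
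For each $j$ there is a compact set $K_j\subset U_j$ such that
\[ (g_nm)(U_j\setminus K_j)\leq 2^{-j-1}\qquad\text{for all }n. \]
Indeed, $(g_nm)(U_j)=m(U_j)$ for all $n$, by invariance.
If this number is $0$, take $K_j=\emptyset$.
Otherwise (M1) shows that the normalized restrictions of the measures $g_nm$ to $U_j$ converge in $\Prob(U_j)$, and we apply (M2) in the Polish space $U_j$.

Put
\[ K=X\setminus\bigcup_j\,(U_j\setminus K_j). \]
This is a closed subset of $K_1$, so it is compact, and $m(g_n^{-1}K)\geq 1/2$ for all $n$.
Let $x\in X$, and let $y$ be in the closure of $K\cap Gx$.
If $x\in U_j$, then $K\cap Gx\subset K_j$, so $y\in K_j\subset U_j$.
If $x\notin U_j$, then $Gx$ lies in the closed set $X\setminus U_j$, so $y\notin U_j$.
Hence $y\in Gx$, and $K\cap Gx$ is compact.

The set $\bigcap_p\bigcup_{n\geq p}g_n^{-1}K$ has measure at least $1/2$, so it contains a point $x$ with $G_x=N$.
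Infinitely many terms of the sequence $(g_nx)$ lie in $K\cap Gx$, so a subsequence converges in $Gx$.
By Theorem~\ref{effros}, the corresponding subsequence of $(g_nN)$ converges in $G/N$.
\end{proof}

\subsection{From sequences to measures}\label{sampling}

\begin{proof}[Proof of Theorem~\ref{polish}]
Let $\mu\in\Prob(V)$.
An open set that meets $\supp\mu$ has positive measure, so $\mu^\bbN$-almost every sequence visits it.
Using a countable basis, we see that almost every sequence lies in $\supp\mu$ and is dense there.
The stabilizer of such a sequence is $F_\mu$.
By Proposition~\ref{recurrence}, $F_\mu$ controls $\mu^\bbN\in\Prob(V^\bbN)$.
Since $g_n\mu\to\mu$ implies $g_n\mu^\bbN\to\mu^\bbN$ by (M3), $F_\mu$ also controls $\mu$.
Both assertions now follow from Lemma~\ref{control}.
\end{proof}

\subsection{Sequences in an almost algebraic space}\label{products}

From now on $G=\bfG(k)$.

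\begin{proposition}\label{sequences}
Let $V$ be an almost algebraic Polish $G$-space and $x=(v_i)\in V^\bbN$.
For each $i$, let $H_i=\bfH_i(k)$ be an algebraic subgroup which is normal and cocompact in $G_{v_i}$.
Then $N=\bigcap_iH_i$ controls $x$.
Consequently $G_x/N$ is compact and $V^\bbN$ is tame.
\end{proposition}

\begin{proof}
Clearly $N$ is closed and fixes $x$.
By (N), $N=H_1\cap\dots\cap H_d$ for some $d$.
The space
\[ X=(\bfG/\bfH_1)(k)\times\dots\times(\bfG/\bfH_d)(k) \]
is tame by Theorem~\ref{orbits}.
Let $m_i$ be the image of the Haar probability measure of the compact group $G_{v_i}/H_i$ under the continuous map $\ell H_i\mapsto\ell\bfH_i$ into $(\bfG/\bfH_i)(k)$.
Then $m_i$ is $G_{v_i}$-invariant.
For $\ell\in G_{v_i}$, the stabilizer in $G$ of the point $\ell\bfH_i$ is $\ell H_i\ell^{-1}=H_i$.
So almost every point of $X$ has stabilizer $N$ for the measure $m=m_1\times\dots\times m_d$, and $N$ controls $m$ by Proposition~\ref{recurrence}.

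Suppose that $g_nx\to x$, and fix $i\leq d$.
As $V$ is tame, Theorem~\ref{effros} allows us to write $g_n=a_n\ell_n$ with $a_n\to e$ and $\ell_n\in G_{v_i}$.
Thus $g_nm_i=a_nm_i\to m_i$.
By (M3) we get $g_nm\to m$, so $(g_nN)$ has a convergent subsequence.
This shows that $N$ controls $x$, and Lemma~\ref{control} gives the rest.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We recall the statement.

\begin{maintheorem}
If $V$ is an almost algebraic Polish $G$-space, then so is $\Prob(V)$.
\end{maintheorem}

\begin{proof}
By Proposition~\ref{sequences} and Theorem~\ref{polish}, $\Prob(V)$ is tame and $G_\mu/F_\mu$ is compact for every $\mu\in\Prob(V)$.
It remains to find an algebraic subgroup which is normal in $G_\mu$ and cocompact in $F_\mu$.

In each orbit of $V$ pick a point $v$ and an algebraic subgroup $H_v$ which is normal and cocompact in $G_v$, and put $H_{gv}=gH_vg^{-1}$.
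This is well defined by normality, and gives an equivariant family $(H_v)_{v\in V}$.
Let
\[ N=\bigcap_{v\in\supp\mu}H_v. \]
This group is contained in $F_\mu$, and it is normal in $G_\mu$ because $G_\mu$ preserves $\supp\mu$.
By (N), it is algebraic and is already the intersection over finitely many points of $\supp\mu$.
Extend these points to a dense sequence $x=(v_i)$ in $\supp\mu$.
Then $G_x=F_\mu$ and $\bigcap_iH_{v_i}=N$, so $F_\mu/N$ is compact by Proposition~\ref{sequences}.
The group $G_\mu/N$ is an extension of the compact group $G_\mu/F_\mu$ by the compact group $F_\mu/N$, and is therefore compact.
\end{proof}

\section{Complements}\label{complements}

If $\bfV$ is a $k$-$\bfG$-variety, then $\bfV(k)$ is almost algebraic by Theorem~\ref{orbits}.
For $\mu\in\Prob(\bfV(k))$ the group $F_\mu$ is itself algebraic by (N), and we have just seen that it is normal and cocompact in $G_\mu$.

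\begin{proof}[Proof of Corollary~\ref{invariant}]
Consider the groups $F_\mu$, where $\mu$ ranges over the $L$-invariant probability measures on the $k$-points of all $k$-$\bfG$-varieties.
The one-point variety shows that this family is not empty.
It is closed under finite intersections, because $F_{\mu\times\nu}=F_\mu\cap F_\nu$.
By (N) it has a smallest member $H_0=F_{\mu_0}$.
Let $\bfH_0$ be the Zariski closure of $H_0$.
Then $\bfH_0$ fixes pointwise the support of every $\mu$ under consideration.
Finally, $L$ is contained in $G_{\mu_0}$, which normalizes $H_0$, hence also $\bfH_0$, and is compact modulo $H_0$.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{polish} is also necessary.
The map $(v_i)\mapsto\sum_{i\geq1}2\cdot3^{-i}\delta_{v_i}$ is a continuous equivariant injection of $V^\bbN$ into $\Prob(V)$.
So, for every Polish group, $\Prob(V)$ is tame if and only if $V^\bbN$ is tame.
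\end{remark}

\begin{remark}
Theorem~\ref{orbits} was used only once in the proof of Theorem~\ref{main}, and some input of this kind cannot be avoided.
Let $E$ be a $k$-rational representation of $\bfG$.
The group $E\rtimes G$ acts transitively on $E$ with algebraic stabilizers.
Two measures of the form $\frac13\delta_0+\frac23\delta_v$ lie in the same $(E\rtimes G)$-orbit exactly when the corresponding vectors lie in the same $G$-orbit.
Thus Theorem~\ref{main}, even for measures with two atoms, implies that $E$ is a tame $G$-space.
\end{remark}

\end{document}
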